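\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[The Poho\v{z}aev obstruction and sign-changing solutions]
{The Poho\v{z}aev obstruction\\ and sign-changing solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Druet and Laurain proved that, in dimension $3$, the Poho\v{z}aev obstruction to positive solutions survives H\"older-small perturbations of the potential, and they left open the case of solutions which change sign. We show that it then survives at no potential and in no dimension: on every smooth bounded domain, a generic H\"older potential carries infinitely many sign-changing solutions. In the Lipschitz norm and under an energy bound, we determine exactly where the obstruction is stable. In dimension $3$ we also show that, whatever the smooth potential, it is destroyed by arbitrarily $C^\infty$-small perturbations of the Euclidean metric.
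\end{abstract}

\maketitle

Throughout this paper $\Om\subset\R^n$, $n\ge3$, is a smooth bounded domain, $\Delta=-\sum\partial_i^2$, and
$$p=\frac{n+2}{n-2},\qquad 2^\star=p+1,\qquad f(u)=|u|^{p-1}u .$$
We are concerned with the critical Dirichlet problem
\begin{equation}\label{main}
\Delta u+hu=f(u)\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om .
\end{equation}
Poho\v{z}aev's identity \cite{Po}, recalled in Appendix \ref{apoho}, forbids non-trivial solutions when $\Om$ is star-shaped with respect to $0\in\Om$ and
\begin{equation}\label{hyp}
h+\tfrac12\langle x,\nabla h\rangle\ge0\ \hbox{ in }\Om .
\end{equation}

Does non-existence persist when $h$ is slightly perturbed, so that (\ref{hyp}) is lost? For positive solutions in dimension $3$ this is well understood. After the work of Brezis and Nirenberg \cite{BN} on minimizers and of Brezis and Willem \cite{BW} on radial solutions, Druet and Laurain \cite{DL} proved that it persists under $C^{0,\eta}$-small perturbations for every $\eta>0$, and never under all $L^\infty$-small ones. They pointed out that the question is open for sign-changing solutions. Recently Sun, Wei and Yang \cite{SWY} solved the first problem of Brezis' list \cite{Br}: in the unit ball of $\R^3$, there are infinitely many sign-changing solutions for every negative constant $h$. So the obstruction is unstable at $h\equiv0$ in the ball. Their construction uses both the symmetry of the ball and the sign of $h$. It says nothing about a potential such as $h\equiv1$, for which (\ref{hyp}) is strict.

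\medskip We study the question at an arbitrary potential, in an arbitrary domain and in every dimension. The word ``fully'' below records that no sign condition is put on $u$.

\begin{defi}
Let $\Om$ be star-shaped with respect to $0\in\Om$, let $h_0\in C^1(\Ob)$ satisfy (\ref{hyp}), and let $X\supset C^1(\Ob)$ be a Banach space of functions. The obstruction is fully $X$-stable at $(h_0,\Om)$ if (\ref{main}) has no non-trivial solution for $h$ in some $X$-neighbourhood of $h_0$.

It is fully $X$-stable at bounded energy at $(h_0,\Om)$ if, for every $\Lambda>0$, there is an $X$-neighbourhood of $h_0$ in which (\ref{main}) has no solution with $0<\int_\Om|u|^{2^\star}\le\Lambda$.
\end{defi}

Our main result says that, below Lipschitz regularity, non-existence is exceptional among all potentials, however large and positive they are.

\begin{thm}\label{thmholder}
Let $\Om\subset\R^n$, $n\ge3$, be any smooth bounded domain. Let $X$ be $C^0(\Ob)$, or $W^{1,r}(\Om)$ with $n<r<\infty$, or the closure of $C^1(\Ob)$ in $C^{0,\eta}(\Ob)$ with $0<\eta<1$. Then:
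\begin{itemize}
\item[(i)] for $h$ in an open dense subset of $X$, (\ref{main}) has a sign-changing solution;
\item[(ii)] for $h$ in a dense $G_\delta$ subset of $X$, (\ref{main}) has a sequence of sign-changing solutions which is unbounded in $L^\infty(\Om)$.
\end{itemize}
In particular there is no pair $(h_0,\Om)$ and no $\eta<1$ for which the Poho\v{z}aev obstruction is fully $C^{0,\eta}$-stable.
\end{thm}

Thus the stability theorem of \cite{DL} fails at every point once solutions may change sign. The range of exponents is optimal. Indeed, if (\ref{hyp}) is strict on $\Ob$, it is preserved by Lipschitz-small perturbations, and the obstruction is fully $C^{0,1}$-stable.

In the Lipschitz norm, the delicate potentials are those for which (\ref{hyp}) is not strict. For them we have a complete answer under an energy bound. Its proof needs no information on the sign-changing solutions of the limit equation in $\R^n$, which are far from being classified.

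\begin{thm}\label{thmlip}
Let $n\ge3$, let $\Om$ be star-shaped with respect to $0\in\Om$ and let $h_0\in C^1(\Ob)$ satisfy (\ref{hyp}). Let $X=C^{0,1}(\Ob)$ or $C^1(\Ob)$. The obstruction is fully $X$-stable at bounded energy at $(h_0,\Om)$ if and only if $h_0(0)>0$.
\end{thm}

The energy bound cannot be removed. For radial potentials on a ball, the setting of \cite{BW}, we show at the end of section \ref{seclip} that full $C^1$-stability holds only when (\ref{hyp}) is strict.

One may hope that a strict inequality in (\ref{hyp}) at least resists all smooth perturbations of the equation. This is false as soon as the principal part is allowed to move.

\begin{thm}\label{thmmetric}
Let $\Om\subset\R^3$ be any smooth bounded domain and let $h_0\in C^\infty(\Ob)$ be arbitrary. There are smooth Riemannian metrics $g_j$, converging in $C^\infty(\Ob)$ to the Euclidean metric, such that
$$\Delta_{g_j}u+h_0u=u^5\ \hbox{ in }\Om,\qquad u=0\ \hbox{ on }\partial\Om$$
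has a sign-changing solution for each $j$.
\end{thm}

Two cases are not settled here. The first is H\"older stability under an energy bound when $h_0(0)>0$. The second is $C^k$-stability, $k\ge1$, at a general potential for which (\ref{hyp}) is not strict, except as covered by theorems \ref{thmlip} and \ref{thmradial}. Note also that theorem \ref{thmholder} is a generic statement and produces no solution for a potential given in advance.

\medskip Theorem \ref{thmholder} rests on the following observation. For a suitable potential, the equation has solutions which twist very fast around a given circle and are exponentially small away from it. Such solutions see neither the boundary nor the potential outside a thin tube. Inside the tube, the required potential can be reached at a cost which is bounded in the Lipschitz norm, hence small in every weaker norm. The remaining error is absorbed into the potential, so no linear theory around these solutions is needed.

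Several ingredients come from earlier work. Minimization among functions with a continuous conformal symmetry goes back to Ding \cite{Di}, and circle actions combined with a change of sign were used by Clapp \cite{Cl}. Concentration along a circle on which $|x|^2h$ is critical was found by Chen, Wei and Yan \cite{CWY}, for positive solutions and radial potentials in $\R^n$, $n\ge5$. Reading the potential off an approximate solution is the method of the $L^\infty$ counterexample in \cite{DL}. Local Poho\v{z}aev identities were applied to sign-changing solutions by Devillanova and Solimini \cite{DS}. The expansion behind theorem \ref{thmmetric} is a modulation ansatz in the sense of Whitham \cite{Wh}.

\medskip Section \ref{seccircle} constructs the twisted solutions. Theorems \ref{thmholder}, \ref{thmlip} and \ref{thmmetric} are proved in sections \ref{secholder}, \ref{seclip} and \ref{secmetric} respectively. The appendix collects four auxiliary results, among them lemma \ref{closing}, which turns approximate solutions into exact ones.

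\section{Solutions concentrating along a circle}\label{seccircle}

We prove in this section the following statement.

\begin{prop}\label{propcircle}
(a) Let $\Gamma\subset\R^n$ be a round circle with centre $\xi$ and radius $\rho$, and let $\mu\in\R$. There is a smooth function $H$, defined near $\Gamma$, which agrees to first order along $\Gamma$ with
\begin{equation}\label{Hmodel}
\frac{4\mu\rho^4}{(\rho^2+|x-\xi|^2)^2}
\end{equation}
and has the following property. For every small neighbourhood $\mathcal U$ of $\Gamma$ there are $c,C>0$ and functions $v_q\in C^2_c(\mathcal U)$, defined for a sequence of integers $q\to\infty$, such that $\max v_q\to+\infty$, $\min v_q\to-\infty$ and
$$\|v_q\|_{C^1}\le Cq^{n/2},\qquad \|\Delta v_q+Hv_q-f(v_q)\|_\infty\le Ce^{-cq}.$$

(b) For every $k$, the equation $\Delta Q=f(Q)$ has a sign-changing solution $Q\in C^2(\R^n)$ with $|Q|+|\nabla Q|=O(|x|^{-k})$ at infinity.
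\end{prop}

Note that $H=\mu$ on $\Gamma$. We work on the Riemannian product
$$M=S^3\times\HH^{n-3},\qquad S^3=\{(z_1,z_2)\in\C^2:\ |z_1|^2+|z_2|^2=1\},$$
where $\HH^{d}$ is hyperbolic space, $\HH^1=\R$ and $\HH^0$ is a point. We fix $\lambda\in\R$ and consider
\begin{equation}\label{eqM}
\Delta_Mw+\lambda w=f(w).
\end{equation}
Let $\mathcal H_q$ be the space of functions $w\in H^1(M)$ such that
$$w(e^{it}z_1,e^{-iqt}z_2,y)=w(z_1,z_2,y)\ \hbox{ for all }t,\qquad w(z_1,-z_2,y)=-w(z_1,z_2,y).$$
Write $\theta_i=\arg z_i$. The Fourier series in $(\theta_1,\theta_2)$ of such a function contains only the modes $e^{il(q\theta_1+\theta_2)}$ with $l$ odd. All its frequencies in $\theta_1$ are thus at least $q$ in absolute value, and
\begin{equation}\label{hardy}
\int_M|\nabla w|^2\ge q^2\int_M|z_1|^{-2}w^2\ge q^2\int_Mw^2\quad\hbox{ for }w\in\mathcal H_q .
\end{equation}
In what follows $q$ is large, and $c,C$ are positive constants which do not depend on $q$.

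\begin{claim}\label{cl1}
Equation (\ref{eqM}) has a non-trivial $C^2$ solution $w_q\in\mathcal H_q$ with
$$\int_M|w_q|^{2^\star}\le Cq,\qquad |w_q|^{p-1}\le Cq^2,\qquad|\nabla w_q|\le Cq^{n/2}.$$
\end{claim}

\noindent{\bf Proof of Claim \ref{cl1}.} By (\ref{hardy}), the form $\int(|\nabla w|^2+\lambda w^2)$ is coercive on $\mathcal H_q$. Let $m_q>0$ be its infimum under the constraint $\|w\|_{2^\star}=1$. The circle action has no fixed point, so the embedding of $\mathcal H_q$ into $L^{2^\star}_{loc}(M)$ is compact \cite{HV}. Summing local Sobolev inequalities gives
$$\|w\|_{2^\star}^{2^\star}\le C\|w\|_{H^1}^2\ \sup_y\|w\|^{2^\star-2}_{L^{2^\star}(S^3\times B(y,1))}.$$
Hence, after isometries of $\HH^{n-3}$, a minimizing sequence has a non-zero weak limit. By the Brezis--Lieb lemma this limit is a minimizer. By symmetric criticality, a multiple $w_q$ of it solves (\ref{eqM}), and $\int|w_q|^{2^\star}=m_q^{n/2}$.

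To bound $m_q$, fix $o\in\HH^{n-3}$ and use the test function
$$\chi_1(q|z_2|)\,\chi_2\bigl(q\dist(y,o)\bigr)\cos(q\theta_1+\theta_2),$$
where $\chi_1,\chi_2$ are bump functions, $\chi_1$ is supported in $[1,2]$ and $\chi_2=1$ near $0$. Its gradient is $O(q)$, its support has volume $O(q^{1-n})$, and the integral of its $2^\star$-th power is at least $cq^{1-n}$. This gives $m_q\le Cq^{2/n}$, which is the first estimate.

Every orbit of the circle action is connected and has diameter at least $c$. So every ball of small radius $r$ has at least $c/r$ disjoint images under the action. Therefore $\int_{B(x,\delta/q)}|w_q|^{2^\star}\le C\delta$ for all $x$. We fix $\delta$ so small that the usual $\eps$-regularity estimate applies on these balls. It yields
\begin{equation}\label{epsreg}
|w_q(x)|\le Cq^{\frac{n-2}2}\|w_q\|_{L^{2^\star}(B(x,\delta/q))}\le Cq^{\frac{n-2}2}.
\end{equation}
The gradient bound follows from elliptic estimates at scale $1/q$.\hfill$\blacksquare$

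\medskip Let $\chi$ be a bounded Lipschitz function of $(|z_1|,y)$. Then $\chi w_q\in\mathcal H_q$. Multiplying (\ref{eqM}) by $\chi^2w_q$ and applying (\ref{hardy}) to $\chi w_q$, we obtain the Agmon-type inequality
\begin{equation}\label{agmon}
\int_M\bigl(q^2|z_1|^{-2}+\lambda-|w_q|^{p-1}\bigr)\chi^2w_q^2\le\int_M|\nabla\chi|^2w_q^2 .
\end{equation}
With $\chi=1$, it shows that the set
$$E_q=\Bigl\{x\in M:\ |w_q(x)|^{p-1}\ge\tfrac14q^2|z_1|^{-2}\Bigr\}$$
is not empty. Composing with an isometry of $\HH^{n-3}$, we assume that $E_q$ meets $S^3\times\{o\}$. We set $\Gamma_0=\{z_2=0\}\times\{o\}$.

\begin{claim}\label{cl2}
After passing to a subsequence, there is $\sigma>0$ with the following property. For every compact set $A\subset\bigl(S^3\times B(o,\sigma)\bigr)\setminus\Gamma_0$, there is $c_A>0$ such that $\|w_q\|_{C^1(A)}\le e^{-c_Aq}$ for $q$ large. Moreover $E_q$ contains points which converge to $\Gamma_0$.
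\end{claim}

\noindent{\bf Proof of Claim \ref{cl2}.} Let $x=(z_1,z_2,y)\in E_q$. Claim \ref{cl1} gives $|z_1|\ge c$, and (\ref{epsreg}) gives
$$\int_{B(x,\delta/q)}|w_q|^{2^\star}\ge c .$$
The function $w_q$ is invariant under the $q^2$ isometries
$$(\theta_1,\theta_2)\mapsto\Bigl(\theta_1+\frac{2\pi}q\Bigl(j-\frac iq\Bigr),\ \theta_2+\frac{2\pi i}q\Bigr),\qquad0\le i,j<q .$$
No point lies in more than $C/|z_2|$ of the corresponding images of $B(x,\delta/q)$. The energy bound then gives $cq^2\le Cq/|z_2|$, that is
\begin{equation}\label{z2small}
|z_2|\le C/q\ \hbox{ on }E_q .
\end{equation}
This proves the last assertion of the claim.

The $q$ images with $i=0$ have bounded overlap, so the integral of $|w_q|^{2^\star}$ over $S^3\times B(y,\delta/q)$ is at least $cq$. Consequently the projection of $E_q$ to $\HH^{n-3}$ is covered by at most $C$ balls of radius $2\delta/q$. Along a subsequence, each of their centres converges or goes to infinity. We take $\sigma$ smaller than the distance from $o$ to every limit point other than $o$.

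Let $A$ be as in the claim. We may assume that it is invariant under the rotations of $z_1$ and $z_2$. By (\ref{z2small}) and the choice of $\sigma$, there is $d>0$ such that $E_q$ stays at distance more than $2d$ from $A$ for large $q$. We apply (\ref{agmon}) with
$$\chi=e^{q\psi/2}-1,\qquad\psi=\bigl(2d-\dist(\cdot,A)\bigr)_+ .$$
On the support of $\chi$, the bracket in (\ref{agmon}) is at least $q^2/2$. On the other hand
$$|\nabla\chi|^2\le\frac{q^2}4(\chi+1)^2\le\frac{3q^2}8\chi^2+\frac{3q^2}4 .$$
Hence $\int\chi^2w_q^2\le6\int w_q^2\le C$. So the $L^2$ norm of $w_q$ on the $d$-neighbourhood of $A$ is $O(e^{-dq/2})$. Since $|w_q|^{p-1}\le Cq^2$, linear elliptic estimates at scale $1/q$ give the $C^1$ bound.\hfill$\blacksquare$

\begin{claim}\label{cl3}
Fix $q$ and let $P=(0,1,o)\in M$. Near $P$, with $d=\dist(\cdot,P)$,
$$|w_q|+d\,|\nabla w_q|=O\bigl(d^{\frac{q-n}2}\bigr).$$
\end{claim}

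\noindent{\bf Proof of Claim \ref{cl3}.} Take $\chi=(|z_1|+\eps)^{-q/2}$ in (\ref{agmon}). Since $|\nabla\chi|\le\frac q2|z_1|^{-1}\chi$, we get
$$\int_M\Bigl(\tfrac34q^2|z_1|^{-2}+\lambda-|w_q|^{p-1}\Bigr)\chi^2w_q^2\le0 .$$
The bracket is bounded from below, and it exceeds $1$ when $|z_1|$ is small. Letting $\eps\to0$ gives $\int|z_1|^{-q}w_q^2<\infty$. Thus $\int_{B(P,d)}w_q^2=O(d^q)$, and elliptic estimates conclude.\hfill$\blacksquare$

\medskip We can now prove proposition \ref{propcircle}. Write the points of $S^n$ as $(z,x')\in\C^2\times\R^{n-3}$. The set $S^n\setminus\{z=0\}$, with the round metric divided by $|z|^2$, is isometric to $M$, the point $o$ corresponding to $x'=0$. We project stereographically from $P$, and compose with a similarity which takes the image of $\Gamma_0$ to $\Gamma$. The metric of $M$ then reads $\omega^{p-1}dx^2$, where
$$\omega^{p-1}=\frac1{|z|^2}\,\frac{4\rho^2}{(\rho^2+|x-\xi|^2)^2}.$$
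The conformal Laplacian of $M$ is $\Delta_M+\lambda_\star$ for some constant $\lambda_\star$. By conformal covariance, $v=\omega w_q$ solves
$$\Delta v+Hv=f(v),\qquad H=(\lambda-\lambda_\star)\,\omega^{p-1}.$$

For (a) we choose $\lambda=\lambda_\star+\mu\rho^2$. The function $|z|$ attains its maximum $1$ on $\Gamma$, so $H$ agrees with (\ref{Hmodel}) to first order there. We set $v_q=\chi\,\omega w_q$, where $\chi\in C_c^\infty(\mathcal U)$ equals $1$ near $\Gamma$. The error is supported where $0<\chi<1$, and it is exponentially small by claim \ref{cl2}. The points of $E_q$ close to $\Gamma_0$, together with their images under $z_2\mapsto-z_2$, show that $\max v_q\to+\infty$ and $\min v_q\to-\infty$.

For (b) we choose $\lambda=\lambda_\star$ and $Q=\omega w_q$. As $w_q$ is an $H^1$-limit of compactly supported functions on $M$, we have $\nabla Q\in L^2(\R^n)$ and $Q\in L^{2^\star}(\R^n)$. The set $\{z=0\}$ is empty or has codimension $4$, so it has zero capacity, and $Q$ solves $\Delta Q=f(Q)$ in all of $\R^n$. It is $C^2$ by the Brezis--Kato argument. Claim \ref{cl3} gives the decay if $q$ is large in terms of $k$.\hfill$\blacksquare$

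\section{Instability below Lipschitz regularity}\label{secholder}

We prove theorem \ref{thmholder}. Call $h\in C^1(\Ob)$ \emph{adapted} if, near some circle $\Gamma\subset\Om$, it coincides with one of the functions $H$ of proposition \ref{propcircle}.

\begin{claim}\label{cladapted}
Let $h$ be adapted and let $L>0$. Every $C^1$-neighbourhood of $h$ contains a potential for which (\ref{main}) has a solution with $\max u>L$ and $\min u<-L$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cladapted}.} Let $\varphi\ge0$ be a non-zero bump function supported in $\Om\setminus\Gamma$. By unique continuation, the Dirichlet eigenvalues of $\Delta+h+t\varphi$ are strictly increasing in $t$. Replacing $h$ by $h+t\varphi$ with $t>0$ small, we may thus assume that $\Delta+h$ is invertible.

Take the functions $v_q$ of proposition \ref{propcircle}, supported in a neighbourhood of $\Gamma$ where $h=H$. Lemma \ref{closing} applies with $m=1$ and $N=q^n$, because the error is exponentially small. It provides potentials $h_q\to h$ in $C^1$ and exact solutions $u_q$ such that $u_q-v_q\to0$ uniformly.\hfill$\blacksquare$

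\begin{claim}\label{cldense}
Adapted potentials are dense in $X$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cldense}.} Since $C^1(\Ob)$ is dense in $X$, and by Morrey's embedding, it suffices to approximate a given $h_0\in C^1(\Ob)$ in $W^{1,r}$, for each finite $r$. Fix a smooth function $\chi$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. Fix $\xi\in\Om$, let $\mu=h_0(\xi)$, and set
$$h_1=h_0+\chi\bigl(|x-\xi|/\rho\bigr)(\mu-h_0).$$
As $\rho\to0$, the difference $h_1-h_0$ is bounded in $C^1$ and its support has vanishing measure. So it tends to $0$ in $W^{1,r}$.

We now fix $\rho$. Let $\Gamma$ be a circle with centre $\xi$ and radius $\rho$, and let $H$ be associated with $\Gamma$ and $\mu$. Near $\Gamma$ we have $h_1=\mu$. For small $\sigma$, the potential
$$h_2=h_1+\chi\bigl(\dist(x,\Gamma)/\sigma\bigr)(H-\mu)$$
is therefore adapted. Since $H-\mu$ vanishes on $\Gamma$, the difference $h_2-h_1$ is bounded in $C^1$ as $\sigma\to0$. Its support has vanishing measure, so it also tends to $0$ in $W^{1,r}$.\hfill$\blacksquare$

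\medskip We say that a solution $u$ of (\ref{main}) is non-degenerate if $\Delta+h-f'(u)$ has trivial kernel in $H_0^1(\Om)$. For $j\ge1$, let $\mathcal O_j$ be the set of $h\in X$ for which (\ref{main}) has a non-degenerate solution with $\max u>j$ and $\min u<-j$.

The map $(u,h)\mapsto\Delta u+hu-f(u)$ is $C^1$ from $(W^{2,2n}\cap H_0^1)\times C^0(\Ob)$ to $L^{2n}$. So $\mathcal O_j$ is open, by the implicit function theorem. It is dense by claims \ref{cladapted} and \ref{cldense} and lemma \ref{nondeg}. The set $\mathcal O_1$ gives (i). The set $\bigcap_j\mathcal O_j$, which is dense by Baire's theorem, gives (ii). This proves theorem \ref{thmholder}.\hfill$\blacksquare$

\section{Stability in the Lipschitz norm}\label{seclip}

We prove theorem \ref{thmlip}, and then treat radial potentials without energy bound. Condition (\ref{hyp}) says that $|x|^2h_0$ is non-decreasing along the rays issued from the origin. Hence $h_0\ge0$. Moreover, if $h_0(0)>0$, then $h_0>0$ on $\Ob$.

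\subsection{The case $h_0(0)>0$}

Assume for contradiction that $h_j\to h_0$ in $C^{0,1}(\Ob)$, and that $u_j$ solves (\ref{main}) for $h_j$ with $0<\int|u_j|^{2^\star}\le\Lambda$. We set
$$v_j=u_j/\|u_j\|_{L^2}.$$
Along a subsequence, the measures $|u_j|^{2^\star}dx$ converge weakly on $\Ob$. By $\eps$-regularity, in the interior and at the boundary, there is a finite set $\mathcal S\subset\Ob$ such that $(u_j)$ is locally bounded in $\Ob\setminus\mathcal S$. The functions $v_j$ solve the linear equations
$$\Delta v_j+(h_j-|u_j|^{p-1})v_j=0 .$$
Along a further subsequence, $v_j\to v$ in $C^1_{loc}(\Ob\setminus\mathcal S)$. The limit vanishes on $\partial\Om\setminus\mathcal S$ and solves $\Delta v+Vv=0$, with $V$ locally bounded in $\Ob\setminus\mathcal S$.

\begin{claim}\label{clvzero}
We have $v\equiv0$.
\end{claim}

\noindent{\bf Proof of Claim \ref{clvzero}.} Apply (\ref{poho}) with $D=\Om$ and $x_0=0$. Using (\ref{hyp}), we obtain
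$$\int_{\partial\Om}\langle x,\nu\rangle(\partial_\nu v_j)^2\le C\|h_j-h_0\|_{C^{0,1}}\to0 .$$
The function $\langle x,\nu\rangle$ is non-negative, and it is positive on a non-empty open part of $\partial\Om$. There, away from $\mathcal S$, both $v$ and $\partial_\nu v$ vanish. Since $\Om\setminus\mathcal S$ is connected, unique continuation gives $v\equiv0$.\hfill$\blacksquare$

\begin{claim}\label{cllocal}
For each $\xi\in\mathcal S$ there is $\rho>0$ such that $\int_{\Om\cap B(\xi,\rho)}v_j^2\to0$.
\end{claim}

\noindent{\bf Proof of Claim \ref{cllocal}.} Let $x_0=\xi$ if $\xi\in\Om$, and let $x_0=\xi-t\nu(\xi)$ if $\xi\in\partial\Om$. Recall that $h_0(\xi)>0$ and that the gradients of the $h_j$ are bounded. We may therefore choose $t>0$, and then $\rho>0$, so small that
$$h_j+\tfrac12\langle x-x_0,\nabla h_j\rangle\ge\tfrac12h_0(\xi)\ \hbox{ in }D=\Om\cap B(\xi,\rho),$$
that $\langle x-x_0,\nu\rangle\ge0$ on $\partial\Om\cap\overline D$, and that $\partial B(\xi,\rho)$ avoids $\mathcal S$. Dividing (\ref{poho}) by $\|u_j\|_{L^2}^2$, we get
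$$\tfrac12h_0(\xi)\int_Dv_j^2\le C\int_{\Om\cap\partial B(\xi,\rho)}\bigl(|\nabla v_j|^2+(1+|u_j|^{p-1})v_j^2\bigr).$$
The right-hand side tends to $0$ by claim \ref{clvzero}.\hfill$\blacksquare$

\medskip The two claims give $\|v_j\|_{L^2}\to0$, which is absurd. Hence the obstruction is fully $C^{0,1}$-stable at bounded energy, and a fortiori fully $C^1$-stable at bounded energy.

\subsection{The case $h_0(0)=0$}\label{subzero}

Since $h_0\ge0$, we also have $\nabla h_0(0)=0$. With $\chi$ as in section \ref{secholder} and $0\le\chi\le1$, the potentials $h=(1-\chi(|x|/\rho))h_0$ then converge to $h_0$ in $C^1$ as $\rho\to0$. Fix such an $h$. It is non-negative, so $\Delta+h$ is invertible, and it vanishes on $B(0,2\rho)$.

Let $K=K(1,n)$ be given by lemma \ref{closing}, and let $Q$ be given by proposition \ref{propcircle} with $k=n(K+1)$. This function depends only on $n$. We set
$$v_\eps(x)=\chi(2|x|/\rho)\,\eps^{-\frac{n-2}2}Q(x/\eps).$$
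For small $\eps$ we have
$$\|v_\eps\|_{C^1}\le\eps^{-n},\qquad\|\Delta v_\eps+hv_\eps-f(v_\eps)\|_\infty\le C\eps^{k-\frac n2}\le\eps^{-nK}.$$
Lemma \ref{closing}, with $N=\eps^{-n}$, gives potentials converging to $h$ in $C^1$ and solutions $u_\eps$ with $\int|u_\eps|^{2^\star}\to\int_{\R^n}|Q|^{2^\star}$. So stability fails for $\Lambda=1+\int|Q|^{2^\star}$. This ends the proof of theorem \ref{thmlip}.\hfill$\blacksquare$

\subsection{Radial potentials}

Without energy bound, the picture is different.

\begin{thm}\label{thmradial}
Let $B$ be the unit ball of $\R^n$, $n\ge3$, and let $h_0\in C^1(\overline B)$ be a radial function satisfying (\ref{hyp}). The obstruction is fully $C^1$-stable at $(h_0,B)$ if and only if (\ref{hyp}) is strict at every point of $\overline B$.
\end{thm}

\noindent{\bf Proof of theorem \ref{thmradial}.} A strict inequality is preserved by $C^1$-small perturbations. Conversely, assume that equality holds for $|x|=\rho$. If $\rho=0$, then $h_0(0)=0$ and subsection \ref{subzero} applies. If $\rho=1$, we extend $h_0$ as a radial $C^1$ function and replace it by $h_0((1+\eps)x)$. This reduces the matter to the case $0<\rho<1$, in which we shall use only the equality at radius $\rho$.

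Let $\Gamma$ be a circle of radius $\rho$ centred at $0$, and let $\mu$ be the value of $h_0$ on it. The radial derivative of $h_0$ on $\Gamma$ is $-2\mu/\rho$, and so is that of (\ref{Hmodel}). Thus $H-h_0$ vanishes to first order along $\Gamma$, and
$$h_0+\chi\bigl(\dist(x,\Gamma)/\sigma\bigr)(H-h_0)\to h_0\ \hbox{ in }C^1\ \hbox{ as }\sigma\to0 .$$
These potentials are adapted, and claim \ref{cladapted} concludes.\hfill$\blacksquare$

\section{Instability under smooth perturbations of the metric}\label{secmetric}

In this section $n=3$, and we prove theorem \ref{thmmetric}. The potential can no longer be given a symmetry, since that would not be a $C^\infty$-small change. Instead we build a solution made of thin stripes of alternating signs along a torus. If the stripes have width of order $\eps$, the potential is a perturbation of relative size $\eps^2$. We balance it, to any order, by changing the metric by $O(\eps^2)$.

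\subsection{An expansion near the Clifford torus}

On $S^3$ we use the coordinates
$$z_1=\cos(\tfrac\pi4+t)\,e^{i(s+y)},\qquad z_2=\sin(\tfrac\pi4+t)\,e^{i(s-y)}.$$
Here $|t|\le\pi/8$, and $(y,s)$ lies in the quotient $\T$ of $\R^2$ by the lattice spanned by $(\pi,\pi)$ and $(\pi,-\pi)$. Let $\varrho=\cos2t$. Given two small functions $\alpha,\beta$ of $(t,y,s)$, let $a=(a^{ij})_{i,j\in\{y,s\}}$ be the symmetric matrix of determinant $1$ with
$$a^{yy}=\varrho^{-1}+\alpha,\qquad a^{ys}=\tan2t+\beta .$$
We consider the metric $\gamma=dt^2+\varrho\,a^{-1}$. For $\alpha=\beta=0$ it is the round metric $dt^2+dy^2+ds^2-2\sin2t\,dy\,ds$. In general
$$\varrho\,\Delta_\gamma w=-\partial_t(\varrho\,\partial_tw)-\partial_i(a^{ij}\partial_jw).$$

Let $H(t,y,s)$ be an arbitrary smooth function. We look for solutions of $\Delta_\gamma w+Hw=w^5$ of the form
\begin{equation}\label{ansatz}
w=\eps^{-1/2}U(\tau,\phi,y,s),\qquad\tau=t/\eps,\quad\phi=y/\eps,
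\end{equation}
where $1/\eps$ is an even integer. We require $U$ to lie in the space $\mathcal F$ of smooth functions on $\R^2\times\T$ which change sign under $\phi\mapsto\phi+\pi$ and decay rapidly in $\tau$, together with all their derivatives. Then $w$ is well defined, and
$$\eps^{5/2}\varrho\,(\Delta_\gamma w+Hw-w^5)=\mathcal R,$$
where
\begin{equation}\label{defR}
\mathcal R=-\partial_\tau(\varrho\,\partial_\tau U)-D_i(a^{ij}D_jU)+\eps^2\varrho HU-\varrho U^5 .
\end{equation}
Here $D_y=\partial_\phi+\eps\partial_y$ and $D_s=\eps\partial_s$, and all coefficients are evaluated at $t=\eps\tau$. Expanding them by Taylor's formula, we view $\mathcal R$ as a formal power series in $\eps$ with coefficients in $\mathcal F$.

Let $W(\tau,\phi)$ be the solution of $-W_{\tau\tau}-W_{\phi\phi}=W^5$ described in Appendix \ref{astrip}. It belongs to $\mathcal F$ and is even in $\tau$ and in $\phi$. We set
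$$L=-\partial_\tau^2-\partial_\phi^2-5W^4,$$
and we write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R\times[0,2\pi])$ in the variables $(\tau,\phi)$. By lemma \ref{strip}, the equation $LV=R$ with $R\in\mathcal F$ has a solution $V\in\mathcal F$ as soon as $\langle R,W_\tau\rangle=\langle R,W_\phi\rangle=0$ at each point of $\T$.

\begin{prop}\label{propformal}
For every $J\ge2$ there are
\begin{itemize}
\item functions $\alpha,\beta$, which are polynomials in $(\eps,t)$ with coefficients in $C^\infty(\T)$,
\item a function $U$, which is a polynomial in $\eps$ with coefficients in $\mathcal F$,
\end{itemize}
such that $\alpha$, $\beta$ and $U-W$ are divisible by $\eps^2$, and $\mathcal R=O(\eps^J)$.
\end{prop}

\noindent{\bf Proof of proposition \ref{propformal}.} Start with $\alpha=\beta=0$ and $U=W$. Since $\varrho=1+O(\eps^2\tau^2)$ and $W$ does not depend on $(y,s)$, we have $\mathcal R=\eps^2R+O(\eps^3)$, with $R$ even in $\tau$ and in $\phi$. So $R$ is orthogonal to $W_\tau$ and $W_\phi$. Adding $\eps^2V$ to $U$, where $LV=-R$, settles the cases $J\le3$.

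Assume now that $\mathcal R=\eps^jR+O(\eps^{j+1})$ for some $j\ge3$. The coefficients in (\ref{defR}) do not depend on $\phi$. Integration by parts therefore gives $\int_\T\langle\mathcal R,U_\phi\rangle=0$. The leading term of this identity is
\begin{equation}\label{meanzero}
\int_\T\langle R,W_\phi\rangle=0 .
\end{equation}

For $b>0$, the function $b^{1/4}W(\sqrt b\,\tau,\phi)$ solves $-u_{\tau\tau}-b\,u_{\phi\phi}=u^5$. Differentiating at $b=1$, we find that
$$\dot W=\tfrac14W+\tfrac12\tau W_\tau\quad\hbox{ satisfies }\quad L\dot W=W_{\phi\phi}.$$
Let $A,B,E\in C^\infty(\T)$ and $V\in\mathcal F$. We add
$$\eps^{j-1}(A+tE)\ \hbox{ to }\alpha,\qquad\eps^{j-1}B\ \hbox{ to }\beta,\qquad\eps^{j-1}A\dot W+\eps^jV\ \hbox{ to }U .$$

At order $\eps^{j-1}$, the change of $\mathcal R$ is $A(L\dot W-W_{\phi\phi})=0$. Products of two corrections, old or new, are $O(\eps^{j+1})$, because all corrections are $O(\eps^2)$. The terms which contain $a^{ss}$, or the product of $\tan2t$ with $D_s$, carry a factor $\eps^2$, so their change is also $O(\eps^{j+1})$. The new coefficient of $\eps^j$ is thus
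$$LV+R-E\,\tau W_{\phi\phi}-(A_y+B_s)W_\phi-2A_y\dot W_\phi .$$

Let $\kappa=\langle W_\phi,W_\phi\rangle>0$. Integrating by parts, we have
$$\langle\tau W_{\phi\phi},W_\tau\rangle=\frac\kappa2,\qquad\langle\dot W_\phi,W_\phi\rangle=\frac\kappa4-\frac\kappa4=0 .$$
By parity, $\tau W_{\phi\phi}$ is orthogonal to $W_\phi$, while $W_\phi$ and $\dot W_\phi$ are orthogonal to $W_\tau$. So we can choose $V$ to cancel the coefficient of $\eps^j$ provided that
$$\kappa E=2\langle R,W_\tau\rangle,\qquad\kappa(A_y+B_s)=\langle R,W_\phi\rangle .$$
The first equation defines $E$. The second has a smooth solution $(A,B)$ on $\T$, thanks to (\ref{meanzero}). This completes the induction.\hfill$\blacksquare$

\subsection{Proof of theorem \ref{thmmetric}}

We shall use twice the following identity, valid in dimension $3$ for every metric $g$ and every positive function $\omega$:
\begin{equation}\label{conf}
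\Delta_g(\omega w)=\omega^5\Delta_{\omega^4g}w+w\,\Delta_g\omega .
\end{equation}
Extend $h_0$ smoothly to $\R^3$. Let $h=h_0+\delta$, where $\delta$ is a small constant such that $\Delta+h$ is invertible in $\Om$. Fix an integer $m\ge1$.

Choose a stereographic chart in which the region $\{|t|\le\pi/8\}$ is contained in $\Om$, and let $\omega^4dx^2$ be the round metric in this chart. We apply proposition \ref{propformal} with
$$H=\omega^{-5}(\Delta\omega+h\omega)$$
and with $J$ large in terms of $m$. We multiply $\alpha$ and $\beta$ by a cut-off function of $t$ which equals $1$ for $|t|\le\pi/16$ and is supported in $|t|<\pi/8$. Let $\gamma_\eps$ be the resulting metric, extended by the round one. We multiply the function (\ref{ansatz}) by a cut-off function of $t$ which equals $1$ near $0$ and is supported in $|t|<\pi/16$, and we call the result $w_\eps$. Finally we set
$$g_\eps=\omega^{-4}\gamma_\eps,\qquad h_\eps=h+\omega^{-1}(\Delta\omega-\Delta_{g_\eps}\omega),\qquad v_\eps=\omega w_\eps .$$

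As $\eps\to0$, the pair $(g_\eps,h_\eps)$ converges to $(dx^2,h)$ in $C^\infty$, and it coincides with it outside a compact subset of $\Om$. By (\ref{conf}),
$$\Delta_{g_\eps}v_\eps+h_\eps v_\eps-v_\eps^5=\omega^5\bigl(\Delta_{\gamma_\eps}w_\eps+Hw_\eps-w_\eps^5\bigr).$$
By Taylor's formula and the rapid decay in $\tau$, the right-hand side is $O(\eps^{J-m-2})$ in $C^{m-1}$. Moreover $\|v_\eps\|_{C^m}\le\eps^{-m-1}$, while $\max v_\eps\to+\infty$ and $\min v_\eps\to-\infty$. For $J$ large, lemma \ref{closing} applies with $N=\eps^{-m-1}$.

We now let $m\to\infty$ and $\delta\to0$, and use a diagonal argument. We obtain smooth pairs $(\tilde g_j,\tilde h_j)$, defined on $\R^3$ and converging to $(dx^2,h_0)$ in $C^\infty_{loc}$, and sign-changing solutions $u_j$ of
$$\Delta_{\tilde g_j}u_j+\tilde h_ju_j=u_j^5\ \hbox{ in }\Om,\qquad u_j=0\ \hbox{ on }\partial\Om .$$

It remains to trade $\tilde h_j-h_0$ for a conformal factor. Dirichlet eigenvalues decrease strictly when a ball grows. So there is a ball $B_0\supset\Ob$ in which $\Delta-4h_0$ is invertible. This operator is the linearization, at $\varpi=1$ and $(g,h)=(dx^2,h_0)$, of the problem
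$$\Delta_g\varpi+h\varpi=h_0\varpi^5\ \hbox{ in }B_0,\qquad\varpi=1\ \hbox{ on }\partial B_0 .$$
By the implicit function theorem and elliptic regularity, this problem has, for $(g,h)=(\tilde g_j,\tilde h_j)$, a solution $\varpi_j$ which converges to $1$ in $C^\infty$. Let $g_j=\varpi_j^4\tilde g_j$. By (\ref{conf}), the function $u=u_j/\varpi_j$ solves $\Delta_{g_j}u+h_0u=u^5$ in $\Om$. This proves theorem \ref{thmmetric}.\hfill$\blacksquare$

\section{Appendix}

\subsection{From approximate solutions to exact ones}

For a positive approximate solution $v$, one can simply define the potential as $(f(v)-\Delta v)/v$. This is impossible when $v$ has zeros, or is very small on a large region. The remedy is to solve the equation exactly where $v$ is small, and to change the potential only where it is not.

\begin{lemma}\label{closing}
Assume that $m=1$, or that $n=3$ and $m\ge1$. There is $K=K(m,n)$ with the following property. Let $(g_j,h_j)\to(g,h)$ in $C^{m+1}(\Ob)\times C^m(\Ob)$, where $g_j,g$ are metrics and $\Delta_g+h$ is invertible under the Dirichlet condition. Let $N_j\to\infty$, and let $v_j\in C^{m+1}_c(\Om)$ satisfy
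$$\|v_j\|_{C^m}\le N_j,\qquad\|\Delta_{g_j}v_j+h_jv_j-f(v_j)\|_{C^{m-1}}\le N_j^{-K}.$$
Then, for $j$ large, there are $\tilde h_j$ and $u_j$ such that
$$\Delta_{g_j}u_j+\tilde h_ju_j=f(u_j)\ \hbox{ in }\Om,\qquad u_j=0\ \hbox{ on }\partial\Om,$$
$$\|\tilde h_j-h_j\|_{C^m}+\|u_j-v_j\|_{C^m}\to0 .$$
The function $\tilde h_j-h_j$ has compact support in $\Om$. If $n=3$ and the data are smooth, so are $\tilde h_j$ and $u_j$.
\end{lemma}

\noindent{\bf Proof of lemma \ref{closing}.} We drop the index $j$, and we write $R=\Delta_gv+hv-f(v)$. The operators $(\Delta_g+h)^{-1}$ are uniformly bounded from $L^\infty$ to $C^1$. Let $\tau>0$, and let $b:\R\to[0,1]$ be smooth, with $b(t)=1$ for $|t|\le\tau$ and $b(t)=0$ for $|t|\ge2\tau$. We solve
\begin{equation}\label{fix}
\Delta_g\varphi+h\varphi=b(v)\bigl(f(v+\varphi)-f(v)\bigr)-R\ \hbox{ in }\Om,\qquad\varphi=0\ \hbox{ on }\partial\Om .
\end{equation}
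On the set $\|\varphi\|_\infty\le\tau/2$, the right-hand side is Lipschitz in $\varphi$ with constant $p(3\tau)^{p-1}$. We fix $\tau$ small, independently of $j$. The contraction principle then gives a solution with $\|\varphi\|_{C^1}\le C\|R\|_\infty$.

If $n=3$, then $f$ is a polynomial. Elliptic estimates applied to (\ref{fix}) give, as long as $\|\varphi\|_{C^i}\le1$,
$$\|\varphi\|_{C^{i+1}}\le CN^{m}\|\varphi\|_{C^i}+C\|R\|_{C^i}\qquad(1\le i\le m-1).$$
In both cases we obtain $\|\varphi\|_{C^m}\le CN^{m^2-K}$, provided that $K>m^2$.

The function $u=v+\varphi$ satisfies
$$\Delta_gu+hu=f(u)-\bigl(1-b(v)\bigr)\bigl(f(u)-f(v)\bigr).$$
So it is an exact solution for the potential
$$\tilde h=h+\bigl(1-b(v)\bigr)\frac{f(u)-f(v)}u .$$
Where $b(v)\ne1$, we have $|v|\ge\tau$ and $|u|\ge\tau/2$. Hence $\tilde h-h=\varphi\,\Theta(v,\varphi)$, where $\Theta$ is smooth on $\R\times[-\tau/2,\tau/2]$ and its derivatives have polynomial growth. It follows that $\|\tilde h-h\|_{C^m}\le CN^{k}\|\varphi\|_{C^m}$ for some $k=k(m,n)$. We take $K=m^2+k+1$.\hfill$\blacksquare$

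\subsection{Making a solution non-degenerate}

\begin{lemma}\label{nondeg}
Let $h\in C^1(\Ob)$ and let $u$ be a non-trivial solution of (\ref{main}). Every $C^1\times C^1$-neighbourhood of $(h,u)$ contains a pair $(\tilde h,\tilde u)$ such that $\tilde u$ is a non-degenerate solution for $\tilde h$.
\end{lemma}

\noindent{\bf Proof of lemma \ref{nondeg}.} It is enough to show that the dimension of the kernel of $\Delta+h-f'(u)$, if it is positive, can be lowered by an arbitrarily small perturbation. Let $Z\ne0$ belong to this kernel, and let $D$ be a connected component of $\{u\ne0\}$. For $\varphi\in C_c^\infty(D)$ and $t$ small, $u_t=u+t\varphi$ solves (\ref{main}) for a potential $h_t$, which is $C^1$-close to $h$. This potential equals $|u_t|^{p-1}-\Delta u_t/u_t$ in $D$, and $h$ elsewhere. Let $V_t=h_t-f'(u_t)$ and $\psi=\varphi/u$. Differentiating at $t=0$ gives
$$\dot V=u^{-2}\dv(u^2\nabla\psi)-(p-1)^2|u|^{p-1}\psi .$$

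Assume that, for every $\varphi$, the dimension of the kernel fails to drop for all small $t\neq0$. Then $Z$ is a limit of elements $Z_t\in\ker(\Delta+V_t)$ as $t\to0$. Since $\int(V_t-V_0)Z_tZ=0$, we get $\int\dot VZ^2=0$.

Write $Z=u\zeta$ in $D$. The equations satisfied by $u$ and $Z$ give
\begin{equation}\label{picone}
\dv(u^2\nabla\zeta)=-(p-1)|u|^{p+1}\zeta .
\end{equation}
After two integrations by parts, we find
$$0=\int\dot VZ^2=\int_D\psi\,\bigl(2u^2|\nabla\zeta|^2-(p^2-1)|u|^{p+1}\zeta^2\bigr).$$
As $\varphi$ is arbitrary, the bracket vanishes. In particular $|\nabla\zeta|\le C|\zeta|$ in $D$. By unique continuation $\zeta\not\equiv0$, so $\zeta$ has no zero in $D$. Thus the vector field $Y=u^2\nabla\zeta/\zeta$ is well defined, and by (\ref{picone}) it satisfies
$$|Y|\le Cu^2,\qquad\dv Y\le-(p-1)|u|^{p+1}\ \hbox{ in }D .$$
We integrate the second inequality against $\min\bigl(1,(|u|/\eps-1)_+\bigr)$, which has compact support in $D$. This gives $\int_{D\cap\{|u|\ge2\eps\}}|u|^{p+1}\le C\eps$, a contradiction for small $\eps$.\hfill$\blacksquare$

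\subsection{The ground state of the strip}\label{astrip}

Let $\Sigma=\R\times(-\frac\pi2,\frac\pi2)$, with coordinates $(\tau,\phi)$. The exponent $6$ is subcritical in the plane. So the quotient $\|\nabla u\|_2^2/\|u\|_6^2$ has a minimizer in $H_0^1(\Sigma)$. By Steiner symmetrization, we may take it positive, even in both variables, and non-increasing in $|\tau|$ and in $|\phi|$.

A multiple $W$ of this minimizer solves $-W_{\tau\tau}-W_{\phi\phi}=W^5$. It decays exponentially with all its derivatives, and it has Morse index one in $H_0^1(\Sigma)$. We extend $W$ to $\R^2$ by odd reflections, so that $W(\tau,\phi+\pi)=-W(\tau,\phi)$. By the maximum principle, $W_\tau<0$ on $\Sigma\cap\{\tau>0\}$, and $W_\phi<0$ on $\R\times(0,\pi)$.

The last step of the next proof follows the nodal-line argument which Lin \cite{Li} used for bounded convex domains.

\begin{lemma}\label{strip}
On the space of functions in $L^2(\R\times[0,2\pi])$ which change sign under $\phi\mapsto\phi+\pi$, the operator $L=-\partial_\tau^2-\partial_\phi^2-5W^4$ is Fredholm, and its kernel is spanned by $W_\tau$ and $W_\phi$. If $R$ is smooth, rapidly decaying with its derivatives and orthogonal to the kernel, then so is $L^{-1}R$.
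\end{lemma}

\noindent{\bf Proof of lemma \ref{strip}.} On this space $-\partial_\tau^2-\partial_\phi^2\ge1$, and $W^4$ decays exponentially. This gives the Fredholm property and the last assertion. We decompose the kernel according to parity.

An element which is odd in $\phi$ vanishes on the boundary of $\R\times(0,\pi)$. There $W_\phi$ has one sign, so it is the Dirichlet ground state, and the element is a multiple of it. An element which is even in $\phi$ vanishes on $\partial\Sigma$. If it is odd in $\tau$, the same argument on $\Sigma\cap\{\tau>0\}$ shows that it is a multiple of $W_\tau$.

Assume finally that $Z\ne0$ lies in the kernel and is even in both variables. As $W$ has Morse index one, $Z$ is a second Dirichlet eigenfunction in $\Sigma$. By Courant's theorem, the subsets $\{Z>0\}$ and $\{Z<0\}$ of $\Sigma$ are connected. The function
$$G=\tfrac12W+\tau W_\tau+\phi W_\phi$$
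satisfies $LG=0$, and it is negative on $\partial\Sigma$. Green's formula gives $\int_{\partial\Sigma}G\,\partial_\nu Z=0$. By unique continuation $\partial_\nu Z\not\equiv0$, so $\partial_\nu Z$ changes sign.

Replacing $Z$ by $-Z$ if necessary, we find $0<\tau_1<\tau_2$ such that, in $\Sigma$, we have $Z>0$ near the points $(\tau_1,\pm\frac\pi2)$ and $Z<0$ near the points $(\pm\tau_2,\frac\pi2)$. A path in $\{Z>0\}$ joining the first two points separates the last two. This contradicts the connectedness of $\{Z<0\}$.\hfill$\blacksquare$

\subsection{The Poho\v{z}aev identity}\label{apoho}

Let $h$ be Lipschitz and let $u$ solve (\ref{main}). Let $D$ be $\Om$, or its intersection with a small ball, and let $x_0\in\R^n$. We multiply the equation by $\langle x-x_0,\nabla u\rangle+\frac{n-2}2u$ and integrate over $D$. This gives
\begin{equation}\label{poho}
\int_D\Bigl(h+\tfrac12\langle x-x_0,\nabla h\rangle\Bigr)u^2+\frac12\int_{\partial\Om\cap\partial D}\langle x-x_0,\nu\rangle(\partial_\nu u)^2=\int_{\Om\cap\partial D}\mathcal P,
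\end{equation}
where $\nu$ is the outer normal of $D$ and
$$\mathcal P=\langle x-x_0,\nu\rangle\Bigl(\frac{|\nabla u|^2}2+\frac{hu^2}2-\frac{|u|^{2^\star}}{2^\star}\Bigr)-\Bigl(\langle x-x_0,\nabla u\rangle+\frac{n-2}2u\Bigr)\partial_\nu u .$$
Take $D=\Om$ star-shaped and $x_0=0$, and assume (\ref{hyp}). Both terms on the left of (\ref{poho}) then vanish, and $u\equiv0$ by unique continuation.

\end{document}
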